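# Maximal antibunching of distorted optical wave packets at a beam splitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated photons that are distorted on their way to a beam splitter can leave it through different ports more often than independent particles would. We determine how strong this antibunching can be made and which distortion is needed. For a down-conversion source with a strictly log-concave pump spectrum and an arbitrary band shape, we maximize the coincidence peak over all passive stationary barriers in the two arms, at every prescribed pair transmission. The optimum is essentially unique: both arms block the same frequency interval, and the relative phase jumps by $\pi$ across it. For Gaussian spectra the whole trade-off is obtained explicitly. Without loss, the largest normalized coincidence rate is then $1+(2/\pi)\arcsin r$, where $-r$ is the correlation coefficient of the two frequencies.

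PACS number(s): 42.25.Hz, 42.50.Ar, 42.50.Dv, 42.65.Lm

## 1. Introduction

Two identical photons that meet at a balanced beam splitter leave it together, so that the coincidence rate shows a dip [1]. Frequency-correlated photons can also produce rates above the level of distinguishable particles [2]. Gruner and Welsch [3] found, for several Bragg mirrors placed in one or both arms, that distortion alone can cause such antibunching. They also showed that it does not occur for independent beams.

It is now known that a coincidence peak certifies entanglement of the pair [4–6]. Peaks have been produced by detuning the source [6], by shaping the pump [7], and by a phase shift of $\pi$ between two parts of the spectrum [8]. The spectral $\pi$ step was used by Dayan et al. [9] to antisymmetrize continuously pumped pairs. The work closest to ours is that of Guselnikov et al. [10], who treat local spectral shaping for a Gaussian pump of finite width. They relate the sign of the effect to the parity of the shaping functions, show that antibunching cannot be perfect, and analyse a harmonic modulation in one arm. To our knowledge, the largest attainable peak, its cost in transmission, and the barriers that produce it have not been determined.

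In this paper we solve this problem for the source of Ref. [3] with any strictly log-concave pump spectrum and any band shape. The optimization runs over two arbitrary complex transmission functions. We prove that the optimum is a single stop band with a phase jump of $\pi$, whose edges obey a simple balance condition. We also show that log-concavity cannot be dropped, and that a barrier in one arm only is subject to a ceiling which two barriers overcome.

Some ingredients have mathematical precedents. For Gaussian spectra and phases restricted to $0$ and $\pi$, the lossless optimum is a case of Borell's noise-stability theorem [11]; vector-valued versions of that theorem are studied in [12]. Threshold partitions are known to solve the balanced maximum-cut problem for Monge matrices [13]. Our bound on the phase is a dual certificate of the kind used for semidefinite relaxations of maximum cut [14]. The derivation below does not rely on these results.

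Section 2 introduces the coincidence rate and the class of sources. In Sec. 3 the optimal barriers are derived and the optimum is evaluated. Section 4 collects the results.

## 2. Two-photon state and input–output relations

As in Ref. [3], the source prepares the state

$$
|\Psi\rangle=\int dx\int dy\;\alpha(x+y)f(x)f(y)\,\hat a_1^\dagger(x)\hat a_2^\dagger(y)|0\rangle , \tag{1}
$$

where $x$ and $y$ are the frequencies in arms 1 and 2, $\alpha$ is the pump amplitude and $f$ is the band-shape function. A stationary linear barrier in its ground state multiplies $\hat a_j(x)$ by a transmission coefficient $T_j(x)$ and adds vacuum terms, which do not contribute to the counts [15]. We admit all measurable functions with $|T_j(x)|\le 1$. Arm 2 also contains an adjustable path $2s$.

Let $P=|\alpha|^2$ be the pump spectrum. We write

$$
w(x,y)=P(x+y),\qquad dm(x)=|f(x)|^2dx,
$$
$$
(Wu)(x)=\int w(x,y)u(y)\,dm(y),\qquad \langle u,v\rangle=\int u^*v\,dm , \tag{2}
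$$

with the normalization $\langle 1,W1\rangle=1$. The frequency factor that appears in the detection model of Ref. [3] can be included in $dm$.

The amplitude of a transmitted pair is $\psi(x,y)=\alpha(x+y)f(x)f(y)T_1(x)T_2(y)e^{2iys/c}$. The photons leave the beam splitter through different ports with probability $p_{\rm c}=\frac14\iint|\psi(x,y)-\psi(y,x)|^2dx\,dy$. The probability $p_{\rm b}$ that they leave through the same port is given by the same expression with a plus sign. Hence

$$
p_{\rm c,b}=\tfrac12\left[\eta\mp\langle h,Wh\rangle\right],\qquad
\eta=\langle |T_1|^2,W|T_2|^2\rangle,\qquad
h=T_1^*T_2\,e^{2ixs/c}. \tag{3}
$$

Here $\eta$ is the pair transmission. For $s\to\infty$ the term $\langle h,Wh\rangle$ vanishes by the Riemann–Lebesgue lemma. The normalized coincidence rate, called $R^{(\rm n)}$ in Ref. [3], is therefore

$$
R=\frac{2p_{\rm c}}{\eta}=1-\frac{\langle h,Wh\rangle}{\eta}. \tag{4}
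$$

Antibunching means $R>1$, and it is perfect for $R=2$. Only $P$ enters, so the pump may be chirped or partially coherent.

We assume that $dm$ is a finite measure whose density is positive almost everywhere on an interval $J=(\omega_-,\omega_+)$, which may be unbounded, and zero outside. The kernel $w$ is assumed to be bounded, continuous, positive and symmetric on $J\times J$, with

$$
w(x,y)\,w(x',y')<w(x,y')\,w(x',y)\qquad (x<x',\ y<y'). \tag{5}
$$

This property is called strict reverse regularity of order two [16]. It holds whenever $\ln P$ is strictly concave, as for Gaussian, super-Gaussian and $\mathrm{sech}^2$ spectra. The derivation uses nothing else about $w$. Thus $w$ may also contain a positive even phase-matching factor $\Phi(x-y)$, provided that $(\ln P)''(x+y)<(\ln\Phi)''(x-y)$.

One consequence of (5) is needed repeatedly. Let $u$ and $v$ be bounded, non-negative and non-zero, with $v$ supported below some frequency and $u$ above it. For $x<x'$,

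$$
\begin{aligned}
&(Wu)(x')(Wv)(x)-(Wu)(x)(Wv)(x')\\
&\quad=\iint\left[w(x,y)w(x',y')-w(x,y')w(x',y)\right]v(y)u(y')\,dm(y)\,dm(y')<0 .
\end{aligned} \tag{6}
$$

The continuous function $Wu/Wv$ is therefore strictly decreasing on $J$.

## 3. Optimal fourth-order interference

For $a\le b$ in $J$, let $\chi$ equal $0$ on $[a,b]$ and $1$ elsewhere. Let $\sigma$ equal $-1$ below this interval and $+1$ above it. By the *stop band* $(a,b)$ we mean the setting

$$
T_1=\chi,\qquad T_2=\sigma\chi,\qquad s=0 . \tag{7}
$$

For $a=b$ it is a lossless phase step. Define

$$
A_a(x)=\int_{y<a}w(x,y)\,dm(y),\qquad B_b(x)=\int_{y>b}w(x,y)\,dm(y). \tag{8}
$$

Equation (3) then gives

$$
p_{\rm c}=\int_{x>b}A_a\,dm+\int_{x<a}B_b\,dm,\qquad
p_{\rm b}=\int_{x>b}B_b\,dm+\int_{x<a}A_a\,dm . \tag{9}
$$

We denote the corresponding transmission and rate by $\eta(a,b)$ and $R(a,b)$, and introduce

$$
\mu_+=\frac{B_b(b)}{A_a(b)},\qquad \mu_-=\frac{A_a(a)}{B_b(a)} . \tag{10}
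$$

For a photon at one edge of the band, these are the odds that its partner lies in the adjacent rather than the opposite pass band. We call the stop band *balanced* if $\mu_+=\mu_-$, and write $\mu$ for the common value. Our main result is the following.

> *For every $\eta_0\in(0,1]$ there is exactly one balanced stop band with $\eta(a,b)=\eta_0$. All barriers with pair transmission $\eta\ge\eta_0$ satisfy, at every delay,*
> $$R\le R_{\max}(\eta_0):=R(a,b). \tag{11}$$
> *Equality holds if and only if, almost everywhere, $|T_1|=|T_2|=\chi$ and $h=e^{i\varphi}\sigma\chi$ with a constant $\varphi$.*

The proof has four steps.

*(i) The phase.* Fix a non-zero function $g$ with $0\le g\le1$, and consider all complex $h$ with $|h|\le g$. Let $g_{<t}$ and $g_{>t}$ be the parts of $g$ below and above $t$. We first show that the continuous function

$$
D(t)=(Wg_{>t})(t)-(Wg_{<t})(t)
$$

has a zero in $J$. Choose $t_1$ such that $g_{<t_1}$ and $g_{>t_1}$ are both non-zero. For $t<t_1$, either $g_{<t}=0$, in which case $D(t)>0$, or, by (6),

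$$
\frac{(Wg_{>t})(t)}{(Wg_{<t})(t)}\ge\frac{(Wg_{>t_1})(t)}{(Wg_{<t})(t)}\ge\frac{(Wg_{>t_1})(t_1)}{(Wg_{<t})(t_1)} .
$$

The last denominator tends to zero as $t\to\omega_-$. Thus $D>0$ near $\omega_-$, and in the same way $D<0$ near $\omega_+$.

Let $x_0$ be a zero of $D$ and put $\sigma_0(x)=\mathrm{sgn}(x-x_0)$, so that $(W\sigma_0g)(x_0)=0$. We split the kernel as

$$
w(x,y)=\frac{w(x,x_0)\,w(x_0,y)}{w(x_0,x_0)}-\sigma_0(x)\sigma_0(y)\,C(x,y). \tag{12}
$$

By (5), the first term exceeds $w(x,y)$ when $x$ and $y$ lie on the same side of $x_0$, and falls below it when they lie on opposite sides. Hence $C(x,y)>0$ for all $x,y\ne x_0$. With $k=\sigma_0h$ we obtain

$$
\begin{aligned}
-\langle h,Wh\rangle&=-\frac{|(Wh)(x_0)|^2}{w(x_0,x_0)}+\iint C(x,y)\,\mathrm{Re}\left[k^*(x)k(y)\right]dm\,dm\\
&\le\iint C(x,y)\,g(x)g(y)\,dm\,dm=-\langle\sigma_0g,W\sigma_0g\rangle .
\end{aligned} \tag{13}
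$$

The last equality is the first line evaluated at $h=\sigma_0g$. Since $C>0$, equality in (13) holds only for $h=e^{i\varphi}\sigma_0g$. Thus a single $\pi$ step is the best phase for every modulus.

*(ii) The balanced stop bands.* The quantity $\mu_+$ is strictly decreasing in both $a$ and $b$. Indeed, raising $a$ enlarges its denominator. Raising $b$ diminishes the function $B_b$, and it also raises the point at which the decreasing ratio $B_b/A_a$ is evaluated. In the same way, $\mu_-$ is strictly increasing in both $a$ and $b$. Two different bands with $a\le a'$ and $b\le b'$ therefore cannot both be balanced. Any two balanced bands are thus nested, and they have different transmissions.

Next, the product $\mu_+\mu_-$ equals $1$ for $a=b$ and decreases strictly when the band is widened. To see this, let $b'>b$. Then

$$
\frac{B_{b'}(b')}{A_a(b')}<\frac{B_{b'}(b)}{A_a(b)},\qquad
\frac{B_{b'}(b)}{B_{b'}(a)}\le\frac{B_b(b)}{B_b(a)} . \tag{14}
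$$

The first inequality follows from (6). The second holds because $B_t(b)/B_t(a)$ is the average over $y>t$, with weight $w(a,y)\,dm(y)$, of the non-increasing function $w(b,y)/w(a,y)$. Multiplying the two inequalities proves the claim for the upper edge, and the lower edge is its mirror image. Consequently a balanced band has $0<\mu\le1$, with $\mu=1$ only for $a=b$, and *different balanced bands have different values of $\mu$.*

It remains to show existence. For $\eta_0=1$, take $a=b=x_0$ from step (i) with $g=1$. For $\eta_0<1$, note that $\eta(a,b)$ is continuous, strictly increasing in $a$ and strictly decreasing in $b$, with $\eta(a,a)=1$. The set $\eta(a,b)=\eta_0$ is therefore a continuous curve along which $a$ and $b$ both increase. It runs from $(\omega_-,b_0)$ to $(a_0,\omega_+)$ for some $a_0,b_0\in J$.

Along this curve $\mu_+$ decreases and $\mu_-$ increases. At the first end $A_a\to0$, so that $\mu_+\to\infty$. At the second end $B_b\to0$, so that $\mu_-\to\infty$. The two functions therefore cross.

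*(iii) The modulus.* Let $(a,b)$ be the balanced band for $\eta_0$. Put $\lambda=(1-\mu)/(1+\mu)$ and consider

$$
\Lambda(h,g)=-\langle h,Wh\rangle-\lambda\langle g,Wg\rangle,\qquad |h|\le g\le1 . \tag{15}
$$

For the band itself, Eq. (9) gives

$$
\begin{aligned}
\Lambda_*:=\Lambda(\sigma\chi,\chi)&=(1+\lambda)(\mu p_{\rm c}-p_{\rm b})\\
&=(1+\lambda)\left[\int_{x>b}(\mu A_a-B_b)\,dm+\int_{x<a}(\mu B_b-A_a)\,dm\right]>0 ,
\end{aligned} \tag{16}
$$

because both integrands are positive by (6) and (10). We claim that $\Lambda_*$ is the maximum of $\Lambda$, and that it is attained only at $(e^{i\varphi}\sigma\chi,\chi)$. For $\lambda=0$ this follows from step (i) with $g=1$, so let $\lambda>0$.

The admissible pairs $(h,g)$ form a closed, bounded and convex subset of $L^2(dm)\times L^2(dm)$, which is weakly compact. The operator $W$ is Hilbert–Schmidt, so $\Lambda$ is weakly continuous on this set and attains its maximum. Let $(h,g)$ be any maximizer. By (16), $g\ne0$. By step (i), $h=e^{i\varphi}\sigma_0g$, and the functions

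$$
G_+=Wg_{>x_0},\qquad G_-=Wg_{<x_0}
$$

are equal and positive at $x_0$.

Now replace $g$ by $g+\epsilon(g'-g)$, where $0\le g'\le1$ is arbitrary, and keep the relation $h=e^{i\varphi}\sigma_0g$ with the same $\sigma_0$. The derivative of $\Lambda$ at $\epsilon=0$ cannot be positive, so

$$
\int_{x>x_0}(g'-g)(\mu G_--G_+)\,dm+\int_{x<x_0}(g'-g)(\mu G_+-G_-)\,dm\le0 . \tag{17}
$$

It follows that $g=1$ wherever the factor multiplying $g'-g$ is positive, and $g=0$ wherever it is negative.

By (6), the ratio $G_+/G_-$ is continuous and strictly decreasing. It equals $1$ at $x_0$, whereas $\mu<1$. Since $g$ is non-zero on both sides of $x_0$, the ratio must take the value $1/\mu$ at some $a'<x_0$ in $J$, and the value $\mu$ at some $b'>x_0$ in $J$. Hence $g$ vanishes on $[a',b']$ and equals $1$ elsewhere.

But then $G_-=A_{a'}$ and $G_+=B_{b'}$, so $(a',b')$ is a balanced band with the same value of $\mu$. By step (ii), $(a',b')=(a,b)$, which proves the claim.

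*(iv) Arbitrary barriers.* Since $w$ is symmetric, we have

$$
\eta-\langle|h|,W|h|\rangle=\tfrac12\iint w(x,y)\left(|T_1(x)T_2(y)|-|T_1(y)T_2(x)|\right)^2dm\,dm\ge0 . \tag{18}
$$

Combining this with Eq. (4) and step (iii) gives, for all barriers,

$$
\eta\,(R-1-\lambda)\le\Lambda(h,|h|)\le\Lambda_*=\eta_0\left[R(a,b)-1-\lambda\right]. \tag{19}
$$

As $\Lambda_*>0$, the condition $\eta\ge\eta_0$ implies (11).

Equality requires $\eta=\eta_0$ and $h=e^{i\varphi}\sigma\chi$. Then $|T_1|=|T_2|=1$ outside the band and $T_1T_2=0$ inside it. If $a<b$, then $\lambda>0$ and (18) must vanish as well. This forces $|T_1|=|T_2|$, and hence $T_1=T_2=0$, inside the band. Conversely, these conditions clearly give equality. The proof is complete.

The bound (11) also covers more general devices. Inequality (19) is linear in $p_{\rm c}$ and $p_{\rm b}$, so it survives averaging over fluctuating barriers. If the barriers couple the light to unresolved polarization or transverse modes, the $T_j(x)$ become vectors and $T_1^*T_2$ becomes their scalar product. The inequality $\eta\ge\langle|h|,W|h|\rangle$ still holds, and so does (11).

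Nor does causality lower the bound. Convolving the functions (7) with a Fejér kernel keeps their moduli at most $1$ and gives them impulse responses of finite duration. A common delay, which drops out of Eq. (3), then makes both responses causal. As the kernel narrows, $\eta$ and $R$ tend to $\eta_0$ and $R_{\max}(\eta_0)$ by dominated convergence.

Let us now evaluate the optimum, beginning with the case in which any loss is tolerated. By (5), the cross ratio $w(x,x')w(y,y')/[w(x,y')w(y,x')]$, with $x<y$ and $x'<y'$, decreases when either interval is widened. Its infimum is therefore $\mu_0^2$, where

$$
\mu_0=\lim_{a\to\omega_-,\ b\to\omega_+}\frac{\sqrt{w(a,a)\,w(b,b)}}{w(a,b)} . \tag{20}
$$

We integrate the inequality $w(x,x')w(y,y')\ge\mu_0^2\,w(x,y')w(y,x')$ over $x,x'<a$ and $y,y'>b$. This shows that the product of the two terms of $p_{\rm b}$ in (9) is at least $\mu_0^2p_{\rm c}^2/4$. Hence $p_{\rm b}\ge\mu_0p_{\rm c}$, that is, $R(a,b)\le2/(1+\mu_0)$.

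On the other hand, (16) gives $R(a,b)>2/(1+\mu)$ for a balanced band. The averaging argument used for (14) yields

$$
\frac{B_b(b)}{B_b(a)}\le\frac{w(b,b)}{w(a,b)},\qquad \frac{A_a(a)}{A_a(b)}\le\frac{w(a,a)}{w(a,b)},
$$

so that $\mu\le\sqrt{w(a,a)w(b,b)}/w(a,b)$. For $\eta_0\to0$ the band exhausts $J$. The supremum over all barriers is therefore

$$
\sup R=\frac{2}{1+\mu_0}. \tag{21}
$$

For a Gaussian pump spectrum of variance $\gamma_p^2$, and photons confined to an interval of length $\Delta$, this becomes

$$
\sup R=1+\tanh\frac{\Delta^2}{4\gamma_p^2}, \tag{22}
$$

whatever the band shape within that interval.

Next let $|f|^2$ also be Gaussian, with variance $\gamma_f^2$, and let $J$ be the whole axis. The two frequencies, centred and scaled to unit variance, are then jointly normal variables $X$ and $Y$ with correlation coefficient $-r$, where

$$
r=\frac{\gamma_f^2}{\gamma_f^2+\gamma_p^2}. \tag{23}
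$$

By symmetry, the balanced bands are $|X|\le\beta$ with $\beta\ge0$. Two standard normal variables with correlation $\rho$ both exceed $\beta$ with probability $\pi^{-1}\int_0^{\theta_\rho}\exp[-\beta^2/(2\sin^2\theta)]\,d\theta$, where $\theta_\rho=\frac\pi4+\frac12\arcsin\rho$ [17]. Equation (9) thus gives the complete trade-off in parametric form:

$$
p_{\rm c,b}=\frac2\pi\int_0^{\frac\pi4\pm\frac12\arcsin r}\exp\left(-\frac{\beta^2}{2\sin^2\theta}\right)d\theta,\qquad
\eta_0=p_{\rm c}+p_{\rm b},\qquad R_{\max}=\frac{2p_{\rm c}}{\eta_0}. \tag{24}
$$

For lossless distortion we set $\beta=0$ and find

$$
R_{\max}(1)=1+\frac2\pi\arcsin r . \tag{25}
$$

For $\beta\to\infty$, Laplace's method gives $\ln p_{\rm c,b}\sim-\beta^2/(1\pm r)$. Hence

$$
2-R_{\max}(\eta_0)=\eta_0^{\,2r/(1-r)+o(1)}\qquad(\eta_0\to0). \tag{26}
$$

Perfect antibunching is excluded for a pump of finite width [10]. Equation (26) shows that it can nevertheless be approached, and gives the best possible exponent.

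For this it is necessary to attenuate both arms. If $|T_2|=1$, then $\eta=\sum_n|h_n|^2$, where the $h_n$ are the coefficients of $h$ in normalized Hermite polynomials of $X$. Mehler's formula gives $\langle h,Wh\rangle=\sum_n(-r)^n|h_n|^2$. Since a non-zero bounded function is not proportional to $X$,

$$
R<1+r\qquad\text{for every barrier placed in one arm only.} \tag{27}
$$

The odd harmonic modulation of Ref. [10], $T_1=\sin\kappa X$, is a special case. It yields $R=1+\sinh(r\kappa^2)/\sinh\kappa^2$ at $\eta=e^{-\kappa^2}\sinh\kappa^2<\frac12$. For $r=\frac12$, its excess $p_{\rm c}-p_{\rm b}$ is at most $3^{-3/2}\approx0.19$ and its rate stays below $\frac32$. By comparison, the lossless step gives the excess $\frac13$, and the optimal barriers give $2-R=\eta^{2+o(1)}$.

Step (i) also settles the lossless problem for different band shapes $f_1$ and $f_2$ in the two arms. The interference term keeps the form $\langle h,Wh\rangle$ if we take $dm=|f_1f_2|\,dx$ and absorb the phase of $f_1^*f_2$ in $h$. By (13), the largest excess $p_{\rm c}-p_{\rm b}$ over all barriers is reached by compensating this phase and adding a $\pi$ step. For Gaussian spectra we obtain

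$$
R_{\max}(1)=1+V\,\frac2\pi\arcsin r .
$$

Here $V=\langle1,W1\rangle$ is the depth of the phase-compensated dip of the normalized state, and $\gamma_f^2$ in (23) is now the variance of $|f_1f_2|$.

Apart from its strictness, the assumption on the pump is necessary. Suppose that $P$ is continuous and positive but $\ln P$ is not concave. Then $P(2x_1)P(2x_2)>P(x_1+x_2)^2$ for some $x_1\neq x_2$, so the matrix $P(x_i+x_j)$ is positive definite. Let $|f|^2$ consist of two narrow lines of equal weight at $x_1$ and $x_2$, on a weak background.

Up to a positive factor and an error that is small uniformly in $h$, the term $\langle h,Wh\rangle$ is then $\sum_{ij}P(x_i+x_j)\bar h_i^*\bar h_j$, where $\bar h_i$ is the mean of $h$ over line $i$. A single lossless step leaves $|\bar h_i|=1$ for at least one line. It therefore gives $R<1$, which is worse than a mere large delay. Thus the step is not optimal for this band shape.

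Finally, let us compare with classical pulses $E_1$ and $E_2$, which may be arbitrarily distorted and correlated. Let $U_1$ and $U_2$ be their energies, with finite second moments. The output energies are $U_\pm=\frac12(U_1+U_2)\pm Q$, where $Q=\mathrm{Im}\int E_1^*(t)E_2(t-2s/c)\,dt$. Hence

$$
\langle U_+U_-\rangle_{\rm cl}=\tfrac14\left\langle(U_1+U_2)^2\right\rangle_{\rm cl}-\left\langle Q^2\right\rangle_{\rm cl}. \tag{28}
$$

The last term vanishes for $s\to\infty$, so $R\le1$. This elementary fact corrects the entry of Table 1 in Ref. [3] that allows enhanced coincidences for correlated classical beams. The general classical interference term derived there is the mean of a squared modulus. The expression that is then assumed by analogy with the quantum case cannot represent such a mean where it is negative.

## 4. Summary and conclusions

We have determined the largest antibunching that passive stationary distortion can produce from down-converted pairs with a strictly log-concave pump spectrum and any common band shape. At each pair transmission the optimum is one stop band in both arms, with a relative phase jump of $\pi$. Its edges are fixed by the transmission and the condition $\mu_+=\mu_-$. Any phase that is common to the two arms is irrelevant. The resulting limits are listed in Table 1.

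| Light | Barriers | Least upper bound on $R$ |
|---|---|---|
| Classical, correlated or not | arbitrary | $1$ |
| Pairs obeying (5) | transmission at least $\eta_0$ | $R(a,b)$ of the balanced band |
| Pairs obeying (5) | arbitrary | $2/(1+\mu_0)$ |
| Gaussian pump, bandwidth $\Delta$ | arbitrary | $1+\tanh(\Delta^2/4\gamma_p^2)$ |
| Gaussian pairs | lossless | $1+(2/\pi)\arcsin r$ |
| Gaussian pairs | one arm only | $1+r$ |
| Gaussian pairs | transmission at least $\eta_0\to0$ | $2-\eta_0^{2r/(1-r)+o(1)}$ |

*Table 1. Limits on the normalized coincidence rate. The one-arm value is approached by the harmonic modulation as $\kappa\to0$.*

The bounds apply to multilayer barriers with any number of layers, although we have not determined how closely a given number can approach them. Time-dependent modulators, multiple pairs, and kernels that violate (5), such as those with phase-matching side lobes, are not covered. For unequal band shapes we have obtained the lossless optimum but not the full trade-off.

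## References

[1] C. K. Hong, Z. Y. Ou, L. Mandel, Phys. Rev. Lett. 59 (1987) 2044.

[2] Z. Y. Ou, L. Mandel, Phys. Rev. Lett. 61 (1988) 54.

[3] T. Gruner, D.-G. Welsch, Antibunching of distorted optical wave packets at a beam splitter, arXiv:quant-ph/9801030.

[4] K. Wang, J. Phys. B 39 (2006) R293; arXiv:quant-ph/0311011.

[5] V. Giovannetti, Entanglement and statistics in Hong-Ou-Mandel interferometry, arXiv:quant-ph/0605223.

[6] A. Fedrizzi, T. Herbst, M. Aspelmeyer, M. Barbieri, T. Jennewein, A. Zeilinger, New J. Phys. 11 (2009) 103052.

[7] S. Francesconi et al., Optica 7 (2020) 316.

[8] F. Kaiser et al., High-quality polarization entanglement state preparation and manipulation in standard telecommunication channels, arXiv:1206.3809.

[9] B. Dayan, Y. Bromberg, I. Afek, Y. Silberberg, Phys. Rev. A 75 (2007) 043804; arXiv:quant-ph/0604113.

[10] M. Guselnikov, A. D. Kiselev, A. Gaidash, G. Miroshnichenko, A. Kozubov, Controlling Hong-Ou-Mandel antibunching via parity governed local spectral shaping of biphoton states, arXiv:2511.04604.

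[11] C. Borell, Z. Wahrsch. Verw. Gebiete 70 (1985) 1.

[12] Y. Hwang, J. Neeman, O. Parekh, K. Thompson, J. Wright, Unique Games hardness of Quantum Max-Cut, and a conjectured vector-valued Borell's inequality, arXiv:2111.01254.

[13] U. Pferschy, R. Rudolf, G. J. Woeginger, Oper. Res. Lett. 16 (1994) 245.

[14] M. X. Goemans, D. P. Williamson, J. ACM 42 (1995) 1115.

[15] T. Gruner, D.-G. Welsch, Phys. Rev. A 54 (1996) 1661.

[16] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, Stanford, 1968).

[17] M. K. Simon, IEEE Commun. Lett. 6 (2002) 49.
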